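\documentclass[pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bk}[2]{\langle#1|#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\set}[1]{\mathcal{#1}}

\newtheorem{dfn}{Definition}
\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Beyond the Scrooge Bound on Accessible Information and
Informational Power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The informational power of a rank-one measurement in dimension $d$ is
at least the Scrooge value $Q_d$, which increases to $1-\gamma$ nats
($0.61$ bits) and is attained by a continuous measurement. We
determine by how much a measurement with $N$ outcomes must exceed this
value. Up to absolute constant factors, the least excess is
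$\sqrt{d/N}+(d/N)\ln d$ for all $N$ between $d$ and a constant
multiple of $d^3$. The same holds for the accessible information of
$N$ pure states with maximally mixed average. For symmetric
informationally complete (SIC) ensembles and measurements, we raise
the known lower bound in every dimension and prove that both
quantities are at least $1-\gamma+2/(27\sqrt d)-O(1/d)$. We also show
that the upper bound $\ln[2d/(d+1)]$, which is attained in dimensions
$2$, $3$ and $8$, is never attained by a Weyl--Heisenberg SIC with
$d\equiv1\pmod4$.
\end{abstract}

\maketitle

\section{Introduction}

The accessible information $A(\set E)$ of an ensemble and the
informational power $W(\set P)$ of a measurement~\cite{DDS11} are the
largest mutual information that each can generate. They govern
classical communication with quantum systems, information locking and
entropic uncertainty relations. Since they are rarely computable,
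bounds that use only a few parameters are important.

Building on the subentropy bound of Jozsa, Robb and
Wootters~\cite{JRW94}, Dall'Arno, Buscemi and Ozawa~\cite{DBO14} proved
that every rank-one measurement in dimension $d$ satisfies
\begin{align}\label{eq:scrooge}
 W(\set P)\ge Q_d:=\ln d-\sum_{n=2}^d\frac1n ,
\end{align}
with equality for the uniform continuous measurement, called the
Scrooge measurement. For symmetric informationally complete (SIC)
ensembles and measurements they proved
\begin{align}\label{eq:old}
 Q_d\le A(\set E)\le W(\set P)\le\ln\frac{2d}{d+1}.
\end{align}
They showed that the upper bound is attained for $d=2,3$, and left its
tightness open for $d\ge4$.

Later work has mostly concerned the upper bound. It was extended to
$2$-designs~\cite{Dal14} and to a hierarchy for
$t$-designs~\cite{Dal15}. It is attained by the Hoggar SIC in dimension
$8$~\cite{SS16}, while numerical evidence indicates that it is not
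attained in dimensions $4$ and $5$~\cite{AEF11,DBO14,SS16}.
Equation~\eqref{eq:scrooge} was extended to mixed effects of given
purity~\cite{DB18}, but to our knowledge $Q_d$ has remained the best
general lower bound for SICs. Measurements built from random bases are
known to have small informational power~\cite{FHS13,ALPZ16}. For a
fixed number of Haar-random bases, the minimum entropy has recently
been found to high precision~\cite{ABBG26}. Those results concern
typical measurements, and leave open whether a structured one could
come much closer to $Q_d$.

We have two aims. The first is to find the true order of the excess
over $Q_d$ when the number of outcomes is finite, with no assumption
on the geometry or the weights of the effects. The second is to sharpen
both sides of Eq.~\eqref{eq:old}.

The Scrooge value is obtained by measuring along a Gaussian random
vector. We generate this vector in two stages, and let the covariance
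of the second stage depend on the result of the first. Following the
Hessian in this way is an idea from Subag's algorithm for spin
glasses~\cite{Sub21}; see Ref.~\cite{SaS24} for the use of Schatten
norms in that setting. Here there is no disorder to average over, and
the random vector must resolve the identity exactly. Moreover, the
estimate has to be one-sided. Showing that the outcome entropy
oscillates would not help: for a SIC it deviates from its mean by a
constant at the SIC vectors themselves, but in the wrong direction.

Section~\ref{sec:finite} treats general finite ensembles and
measurements. Section~\ref{sec:sic} gives the lower bounds for SICs,
and Sec.~\ref{sec:onemodfour} the strictness of the upper bound.
Section~\ref{sec:conclusion} lists what remains open.

\section{Bounds for finite ensembles and measurements}
\label{sec:finite}

Throughout, $d\ge2$, information is measured in nats, and $c,C$ are
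positive absolute constants whose values may change. We put
\begin{align*}
 g(x):=x\ln x,\qquad h(x):=g(x)-x+1\ge0,\qquad \kappa:=1-\gamma,
\end{align*}
where $\gamma$ is Euler's constant. One has
$\kappa-\frac1{2d}<Q_d<\kappa$. The operator norm is $\|\cdot\|$, and
$\|\cdot\|_p$ is the Schatten norm. For an ensemble $\set E$ and a
positive operator-valued measure (POVM) $\set P$, let $I(\set E,\set P)$
be the mutual information between preparation and outcome. Then
$A(\set E):=\sup_{\set P}I(\set E,\set P)$ and
$W(\set P):=\sup_{\set E}I(\set E,\set P)$, where discrete and
continuous families are both allowed.

\begin{dfn}[Balanced ensemble]
Let $\Pi_j=\ket{\phi_j}\bra{\phi_j}$, $j=1,\dots,N$, be rank-one
projectors and let $w_j\ge0$. The ensemble $\set E=\{w_j\Pi_j\}$ is
balanced if $\sum_jw_j\Pi_j=\openone/d$. Its associated POVM is
$\set P=\{dw_j\Pi_j\}$.
\end{dfn}

Every rank-one POVM with at most $N$ outcomes arises in this way. Note
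that $w_j\le1/d$ and $\sum_jw_j^2\ge1/N$. Exchanging the roles of
states and effects gives~\cite{DDS11,DBO14}
\begin{align}\label{eq:dual}
 A(\set E)\le W(\set P).
\end{align}
We fix a balanced ensemble and write
\begin{align*}
 A:=A(\set E),\qquad\Delta:=A-\kappa+\frac2d .
\end{align*}

Gaussian vectors are centered and circularly symmetric unless we say
otherwise, and \emph{standard} means that the covariance is
$\openone$. For a standard scalar $\zeta$, the variable $|\zeta|^2$ is
exponential, and
\begin{align}\label{eq:scalar}
 \E g(\sigma|\zeta|^2)=\kappa\sigma+g(\sigma)\qquad(\sigma\ge0).
\end{align}
We use Wick's formula and the following facts about the Laguerre
polynomials $L_k$ (see Ref.~\cite{Jan97} for background). The variable
$L_k(|\zeta|^2)$ is orthogonal to all polynomials of degree less than
$2k$ in variables jointly Gaussian with $\zeta$. If $\zeta,\zeta'$ are
standard and jointly Gaussian with correlation $r$, then
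\begin{align}\label{eq:mehler}
 \E\,L_k(|\zeta|^2)L_l(|\zeta'|^2)=\delta_{kl}|r|^{2k},\qquad
 \ln|\zeta|^2=-\gamma-\sum_{k\ge1}\frac{L_k(|\zeta|^2)}k ,
\end{align}
with convergence in mean square.

All our strategies are described by random vectors.

\begin{lmm}\label{lmm:vector}
Let $\psi$ be a random vector with $\E\ket\psi\bra\psi=\openone$ and
$\E\|\psi\|^4<\infty$, and put $z_j=\bk{\phi_j}\psi$. Then
\begin{align*}
 A\ge\sum_jw_j\E g(|z_j|^2)-\E g\Big(\frac{\|\psi\|^2}d\Big)
 \ge\sum_jw_j\E g(|z_j|^2)-\frac{\Var\|\psi\|^2}{d^2}.
\end{align*}
\end{lmm}

\begin{proof}
The operators $\ket\psi\bra\psi$, weighted by the law of $\psi$, form a
POVM. Relative to this law, the joint density of $(j,\psi)$ is
$w_j|z_j|^2$, with marginals $w_j$ and $\|\psi\|^2/d$. The middle
expression is therefore the mutual information. The second inequality
follows from $g(x)\le x^2-x$.
\end{proof}

If $x$ is the mean of $n$ independent standard exponential variables,
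then $\E g(x)=\kappa-Q_n$. A standard Gaussian $\psi$ therefore gives
exactly $Q_d$, and in particular $\Delta\ge1/d$. The next lemma shows
that, for each single state of the ensemble, adapting the covariance
gains at least its first-order effect.

\begin{lmm}\label{lmm:adapt}
Let $\xi$ be a standard Gaussian vector, and let $y\in\mathbb C^d$ be a
linear function of $\xi$ with covariance $K<\openone$. Put
$\psi_0=y+\eta$, where $\eta$ is an independent Gaussian vector with
covariance $\openone-K$. Let $X=X(\xi)$ be a Hermitian matrix with
finite moments, $\E X=0$ and $\Sigma:=\openone-K+X\ge0$. Then
\begin{align*}
 A&\ge\kappa+\sum_jw_j\,\E\Big[\Tr[\Pi_jX]\ln|\bk{\phi_j}{\psi_0}|^2\Big]
 -\frac V{d^2},\\
 V&:=\Var\big(\|y\|^2+\Tr X\big)
 +\E\big[2\bra y\Sigma\ket y+\Tr\Sigma^2\big].
\end{align*}
If also $K\le\openone/2$, $\|X\|\le1/2$ and $\Tr X=0$, then $V\le2d$.
\end{lmm}

\begin{proof}
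Let $\psi=y+\eta'$, where $\eta'$ is Gaussian with covariance $\Sigma$
conditionally on $\xi$. Then $\E\ket\psi\bra\psi=\openone$, and the law
of total variance gives $\Var\|\psi\|^2=V$.

The function $\Gamma(a,\sigma):=\E g(|a+\sqrt\sigma\zeta|^2)$ solves the
heat equation $\partial_\sigma\Gamma=\partial_a\partial_{\bar a}\Gamma$.
Since $\partial_z\partial_{\bar z}\,g(|z|^2)=2+\ln|z|^2$, averaging over
the phase of $\zeta$ gives
\begin{align*}
 \partial_\sigma\Gamma=2+\E\ln|a+\sqrt\sigma\zeta|^2
 =2+\E\ln\max\{|a|^2,\sigma|\zeta|^2\}.
\end{align*}
This increases with $\sigma$, so $\Gamma$ is convex in $\sigma$ and
$\Gamma(a,\sigma+s)\ge\Gamma(a,\sigma)+s\,\partial_\sigma\Gamma(a,\sigma)$.
Take $a=\bk{\phi_j}y$, $\sigma=1-\Tr[\Pi_jK]$ and $s=\Tr[\Pi_jX]$, and
average over $\xi$. Since $\E\Gamma(a,\sigma)=\kappa$ and $\E s=0$,
Lemma~\ref{lmm:vector} gives the bound on $A$.

Finally, $V=d$ when $X=0$. Under the additional hypotheses,
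$V=d+2\E\bra yX\ket y+\E\Tr X^2\le d+d/2+d/4$.
\end{proof}

For a family of vectors $a=(a_j)$, define its frame bound by
$\beta(a):=\|\sum_jw_j\ket{a_j}\bra{a_j}\|$. It is the best constant in
each of the equivalent inequalities
\begin{align*}
 \sum_jw_j|\bk x{a_j}|^2\le\beta\|x\|^2,\qquad
 \Big\|\sum_jw_jt_ja_j\Big\|^2\le\beta\sum_jw_j|t_j|^2 .
\end{align*}
It is invariant under complex conjugation. With $a\otimes b$ denoting
the family $(a_j\otimes b_j)$, one has
\begin{align}\label{eq:frame}
 \beta(a\otimes b)\le\beta(a)\max_j\|b_j\|^2,\qquad
 \Big\|\sum_jw_ja_jb_j^T\Big\|\le\sqrt{\beta(a)\beta(b)} .
\end{align}
The first inequality follows by expanding $b_j$ in a basis, and the
second from the Cauchy--Schwarz inequality. We now show that an
ensemble with small $\Delta$ has small quadratic frame bounds on a
large subspace.

\begin{lmm}\label{lmm:frame}
Put $\Lambda:=640\Delta/d$. There is a subspace $\set K$ of even
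dimension at least $d/2$ with the following property. If
$u_j=\Theta_0\phi_j$ and $v_j=\Theta_1\phi_j$, where
$\Theta_0,\Theta_1$ are positive contractions supported on orthogonal
subspaces of $\set K$, then $\beta(v\otimes v)$, $\beta(u\otimes v)$
and $\beta(u\otimes\bar v)$ are at most $\Lambda$.
\end{lmm}

\begin{proof}
Let $X$ be a traceless Hermitian contraction and $s_j=\Tr[\Pi_jX]$. Take
$\psi$ Gaussian with covariance $\openone\pm X$, with a random sign.
Then $\Var\|\psi\|^2\le2d$. By Eq.~\eqref{eq:scalar},
Lemma~\ref{lmm:vector} and $g(1+s)+g(1-s)\ge s^2$, we get
$\sum_jw_js_j^2\le2\Delta$. For an arbitrary matrix $X$, apply this to
the real and imaginary parts of $X-(\Tr X/d)\openone$ to obtain
\begin{align}\label{eq:herm}
 \sum_jw_j\big|\Tr[\Pi_jX]-\Tr X/d\big|^2\le16\Delta\|X\|^2 .
\end{align}

Next let $X$ be a symmetric contraction, with Takagi factorization
$\bar X=U\operatorname{diag}(t_a)U^T$. Take $\psi=U\eta$, where the real
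and imaginary parts of the $\eta_a$ are independent centered real
Gaussians with variances $(1+t_a)/2$ and $(1-t_a)/2$. Then
$\E\ket\psi\bra\psi=\openone$ and
$\Var\|\psi\|^2=\sum_a(1+t_a^2)\le2d$. The variable $|z_j|^2$ has the law
of $|\zeta|^2(1+s_j\cos\theta)$, where now $s_j=|\phi_j^TX\phi_j|$ and
$\theta$ is uniform and independent of $\zeta$. Hence
$\E g(|z_j|^2)\ge\kappa+s_j^2/4$. By Lemma~\ref{lmm:vector} and
symmetrization, every matrix $X$ satisfies
\begin{align}\label{eq:symm}
 \sum_jw_j|\phi_j^TX\phi_j|^2\le4\Delta\|X\|^2 .
\end{align}

We use the noncommutative little Grothendieck inequality of Pisier and
Haagerup~\cite{Pis78,Haa85}. It states that if a linear map $T$ from
matrices to a Hilbert space satisfies $\|TX\|^2\le k\|X\|^2$, then
there are density matrices $\rho_1,\rho_2$ with
\begin{align*}
 \|TX\|^2\le k\big(\Tr[\rho_1X^\dagger X]+\Tr[\rho_2XX^\dagger]\big).
\end{align*}
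Apply it, with $k=20\Delta$, to the direct sum of the maps in
Eqs.~\eqref{eq:herm} and~\eqref{eq:symm}. Let $P$ be the spectral
projector of $\rho_1+\rho_2+\bar\rho_1+\bar\rho_2$ for the eigenvalues
at most $16/d$. Then $P=P^T$ and $P$ has rank larger than $3d/4$.
Whenever $X=PXP$, both left-hand sides are at most $\Lambda\|X\|_2^2$.

Let $\set K$ be a subspace of the range of $P$ of largest even
dimension. The bounds for $v\otimes v$ and $u\otimes v$ follow by taking
$X=\Theta_1^Tx\Theta_1$ and $X=\Theta_0^Tx\Theta_1$, with $x$ an
arbitrary matrix. The bound for $u\otimes\bar v$ follows by taking
$X=\Theta_1x\Theta_0$, which is traceless.
\end{proof}

The number of states enters through the following lemma. The rescaling
in it is needed because the ensemble may contain clusters of nearby
states.

\begin{lmm}\label{lmm:scale}
The contractions in Lemma~\ref{lmm:frame} can be chosen so that
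$\Theta_1$ is a projector and the positive operator
\begin{align*}
 R:=\sum_{j,k}w_jw_k\,|\bk{v_j}{v_k}|^4\,\bk{u_j}{u_k}\,\ket{u_j}\bra{u_k}
\end{align*}
satisfies $\|R\|\le1/(Nd)$ and $\nu:=\Tr R\ge192^{-2}/N$.
\end{lmm}

\begin{proof}
Let $\dim\set K=2n$, and split $\set K$ uniformly at random into two
orthogonal $n$-dimensional subspaces, with projectors $P_0,P_1$. The
fraction of the squared norm of a vector of $\set K$ that lies in the
first subspace has the $\mathrm{Beta}(n,n)$ law. Therefore
\begin{align*}
 \E\sum_jw_j\|P_0\phi_j\|^2\|P_1\phi_j\|^4
 =\frac n{4(2n+1)}\sum_jw_j\|(P_0+P_1)\phi_j\|^6
 \ge\frac1{12}\Big(\frac{2n}d\Big)^3\ge\frac1{96},
\end{align*}
by Jensen's inequality. Fix a splitting for which the sum on the left
is at least $1/96$, and put $\Theta_1=P_1$.

Among operators $0<B\le\openone$ on the range of $P_0$, minimize
\begin{align*}
 \sum_{j,k}w_jw_k|\bk{v_j}{v_k}|^4|\bra{\phi_j}B\ket{\phi_k}|^2
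 -\frac2{Nd}\ln\det B .
\end{align*}
A minimizer exists, since this function diverges as $\det B\to0$. Put
$\Theta_0=B^{1/2}$. The operator $R$ is positive by the Schur product
theorem. Along the path $\Theta_0(\openone+tZ)\Theta_0$, the derivative
of the function at $t=0$ is $2\Tr[Z(R-\frac1{Nd})]$. Every $Z\le0$ is
admissible for small $t>0$, so $R\le1/(Nd)$.

The projector $Z$ onto the eigenvectors of $B$ with eigenvalue less
than $1$ is also admissible. If its rank is $r$, this gives
$\nu\ge\Tr[ZR]\ge r/(Nd)$, which suffices when $r\ge d/192$. Otherwise,
$B\ge P_0-Z$ implies
$\sum_jw_j\|u_j\|^2\|v_j\|^4\ge\frac1{96}-\frac rd\ge\frac1{192}$. All
terms in
$\nu=\sum_{j,k}w_jw_k|\bk{u_j}{u_k}|^2|\bk{v_j}{v_k}|^4$ are
nonnegative. Keeping those with $j=k$ and using the Cauchy--Schwarz
inequality gives $\nu\ge192^{-2}/N$.
\end{proof}

These lemmas lead to our first main result.

\begin{thm}[Bounds for finite ensembles and POVMs]\label{thm:finite}
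Put $\varepsilon:=\sqrt{d/N}+(d/N)\ln d$. There are absolute constants
$c,C,c_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] Every balanced ensemble of $N$ states and its associated
POVM satisfy
\begin{align}\label{eq:main}
 W(\set P)\ge A(\set E)\ge1-\gamma+c\,\varepsilon-\frac2d .
\end{align}
\item[(ii)] If $d\le N\le d^3$, some rank-one POVM with at most $N$
outcomes satisfies $W(\set P)\le Q_d+C\varepsilon$.
\end{enumerate}
Consequently, for $d\le N\le c_0d^3$, the infimum of $W(\set P)$ over
rank-one POVMs with at most $N$ outcomes lies between
$Q_d+c\varepsilon/2$ and $Q_d+C\varepsilon$. So does the infimum of
$A(\set E)$ over balanced ensembles of at most $N$ states.
\end{thm}

\begin{proof}
By Eq.~\eqref{eq:dual}, part (i) amounts to $\Delta\ge c\varepsilon$.

\emph{Step 1: a random matrix with a bounded fourth moment.} Take
$u_j,v_j$ from Lemma~\ref{lmm:scale}. Let $\xi=(\xi_1,\dots,\xi_4)$
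consist of independent standard Gaussian vectors in the range of $P_1$,
and put
\begin{align*}
 m_j=\bk{v_j}{\xi_1}\bk{v_j}{\xi_2}\bk{\xi_3}{v_j}\bk{\xi_4}{v_j},\qquad
 Y_0=\sum_jw_jm_j\ket{u_j}\bra{u_j}.
\end{align*}
The coefficients of $Y_0$ form the tensor
\begin{align*}
 T=\sum_jw_j\,u_j\otimes\bar u_j\otimes\bar v_j\otimes\bar v_j\otimes
 v_j\otimes v_j ,
\end{align*}
whose squared Euclidean norm is $\nu$. For $S\subseteq\{1,2,3,4\}$,
arrange $T$ as a matrix $T_S$ as follows. The row index consists of the
first factor and of the factors contracted with $\xi_a$ for $a\in S$.
The other factors form the column index.

In Wick's formula for $\E\Tr[Y_0Y_0^\dagger Y_0Y_0^\dagger]$, each
$\xi_a$ has two possible pairings. One joins the copies of $Y_0$ and
$Y_0^\dagger$ that share a row index, and the other joins those that
share a column index. Hence
\begin{align*}
 \E\|Y_0\|_4^4=\sum_S\|T_S\|_4^4\le\nu\sum_S\|T_S\|^2 .
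\end{align*}
If $S$ is empty or full, then $\|T_S\|^2=\|R\|\le1/(Nd)$. Otherwise, each
side of $T_S$ contains a factor $u$ or $\bar u$ and at least one factor
$v$ or $\bar v$. Lemma~\ref{lmm:frame} and Eq.~\eqref{eq:frame} then give
$\|T_S\|\le\Lambda$. Thus
\begin{align*}
 \E\|Y_0\|_4^4\le16\lambda^2\nu,\qquad
 \lambda:=\max\{(Nd)^{-1/2},\Lambda\}.
\end{align*}

We truncate, as in proofs of the noncommutative Khintchine
inequality~\cite{HM07}. Let $Y$ be obtained from $Y_0$ by replacing each
singular value $s$ with $\min\{s,20\lambda\}$. Since
$(s-t)_+\le s^2/(4t)$,
\begin{align}\label{eq:clip}
 \|Y\|\le20\lambda,\qquad\E\|Y-Y_0\|_2^2\le\nu/400 .
\end{align}
Multiplying the vectors $\xi_a$ by phases $e^{i\theta_a}$ multiplies $Y$
by $e^{i(\theta_1+\theta_2-\theta_3-\theta_4)}$. A monomial of degree
less than $4$ in $\xi,\bar\xi$ omits one of the four vectors, so the
entries of $Y$ are orthogonal to it. In particular $\E Y=0$.

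\emph{Step 2: the term $\sqrt{d/N}$.} In Lemma~\ref{lmm:adapt} take
$y=(\xi_1+\dots+\xi_4)/\sqrt8$, so that $K=P_1/2$. Put
$z_j=\bk{\phi_j}{\psi_0}$ and
\begin{align*}
 \ell_j=\E\Big[\sum_{n\ge2}\frac{L_n(|z_j|^2)}n\,\Big|\,\xi\Big],\qquad
 M=\sum_jw_j\ell_j\ket{u_j}\bra{u_j}.
\end{align*}
By Eq.~\eqref{eq:mehler}, $\E[\ln|z_j|^2\,|\,\xi]$ equals $-\ell_j$ plus
a polynomial of degree at most $2$ in $\xi,\bar\xi$.

Let $z_k'$ be a copy of $z_k$ formed with the same $\xi$ and an
independent $\eta$. The correlation of $z_j$ and $z'_k$ is
$\bk{v_j}{v_k}/2$, so
\begin{align}\label{eq:ll}
 0\le\E\,\ell_j\ell_k=\sum_{n\ge2}\frac{|\bk{v_j}{v_k}|^{2n}}{4^nn^2}
 \le\frac{|\bk{v_j}{v_k}|^4}{48}.
\end{align}
Only the monomial $|z_j|^4/4$ of $L_2(|z_j|^2)/2$ contributes to
$\E\,m_k\ell_j$. It has four Wick pairings with $m_k$, each equal to
$|\bk{v_j}{v_k}|^4/64$. Hence $\E\,m_k\ell_j=|\bk{v_j}{v_k}|^4/64$. It
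follows that $\E\Tr[Y_0M]=\nu/64$ and $\E\|M\|_2^2\le\nu/48$. By
Eq.~\eqref{eq:clip},
\begin{align*}
 \operatorname{Re}\E\Tr[YM]\ge\frac\nu{64}-\frac\nu{20\sqrt{48}}
 \ge\frac\nu{128}.
\end{align*}

Now set
\begin{align*}
 X_0=-\frac{\Theta_0(Y+Y^\dagger)\Theta_0}{160\lambda},\qquad
 \tau=\frac{\Tr X_0}d,\qquad X=X_0-\tau\openone .
\end{align*}
Then $|\tau|\le\|X_0\|\le1/4$, so $X$ meets all the hypotheses of
Lemma~\ref{lmm:adapt}. Its entries are orthogonal to polynomials of
degree at most $2$. The lemma therefore gives
\begin{align*}
 \Delta\ge-\sum_jw_j\E\big[\Tr[\Pi_jX]\,\ell_j\big]
 =\frac{\operatorname{Re}\E\Tr[YM]}{80\lambda}
 +\E\Big[\tau\sum_jw_j\ell_j\Big].
\end{align*}
By Eq.~\eqref{eq:ll}, $\beta(v\otimes v)\le\Lambda$ and $\Delta\ge1/d$,
\begin{align*}
 \E\Big(\sum_jw_j\ell_j\Big)^2\le\frac\Lambda{48}\le\frac{40}3\Delta^2 .
\end{align*}
The term containing $\tau$ thus has modulus at most $\Delta$. We conclude
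that
\begin{align*}
 \Delta\,\max\Big\{\frac1{\sqrt{Nd}},\frac{640\Delta}d\Big\}
 \ge\frac\nu{20480}\ge\frac cN .
\end{align*}
Whichever term attains the maximum, $\Delta\ge c\sqrt{d/N}$.

\emph{Step 3: the term $(d/N)\ln d$.} If $N>d^2$, this term is at most
$\sqrt{d/N}$. Suppose then that $N\le d^2$, and let
$n=\lceil\sqrt d\rceil$. Draw $J_1,\dots,J_n$ independently from the
distribution $w$, and take $\psi$ conditionally Gaussian with covariance
$\Sigma=\frac dn\sum_i\Pi_{J_i}$. Then $\E\Sigma=\openone$,
$\Tr\Sigma=d$ and $\Var\|\psi\|^2=\E\Tr\Sigma^2\le d^2/n+d$.

By Eq.~\eqref{eq:scalar},
$\E g(|\bk{\phi_j}\psi|^2)=\kappa+\E h(\Tr[\Pi_j\Sigma])$. The index $j$
is drawn with probability $1-(1-w_j)^n\ge nw_j/2$, and in that event
$\Tr[\Pi_j\Sigma]\ge d/n$. Since $h$ is nonnegative and increases on
$[1,\infty)$, Lemma~\ref{lmm:vector} gives
\begin{align*}
 \Delta\ge\frac n{2N}\,h\Big(\frac dn\Big)-\frac1n
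 \ge\frac d{4N}\ln d-\frac dN-\frac1{\sqrt d}
 \ge\frac d{4N}\ln d-2\sqrt{\frac dN}.
\end{align*}
Together with Step 2, this proves (i).

\emph{Step 4: proof of (ii).} We use a random construction, in the
spirit of Refs.~\cite{FHS13,ALPZ16}. For any fixed constant $C_0$ and
$N\le C_0d$, an orthonormal basis suffices, so we may assume that $N/d$
is large. Let $G$ be an $N\times d$ matrix whose rows $\bra{a_j}$ are
independent standard Gaussians. Consider the POVM with effects
$(G^\dagger G)^{-1/2}\ket{a_j}\bra{a_j}(G^\dagger G)^{-1/2}$. For a pure
input, the outcome probabilities are $x_j/(N\bar x)$, where
$x_j=|(Ge)_j|^2$ for some unit vector $e$ and $\bar x$ is the mean of the
$x_j$. The informational power is at most $\ln N$ minus the least
outcome entropy. Using $h(\bar x)\ge0$, we get
\begin{align}\label{eq:random}
 W(\set P)\le\sup_e\frac1{N\bar x}\sum_jh(x_j).
\end{align}

If $F:\mathbb C^N\to\mathbb R$ is $1$-Lipschitz and invariant under a
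global phase, then
\begin{align}\label{eq:dudley}
 \E\sup_e\big|F(Ge)-\E F(Ge)\big|^2\le Cd .
\end{align}
This follows from an argument of Schechtman~\cite{Sch89}. Given $e,e'$,
adjust a phase so that $\bk e{e'}\ge0$, which does not increase their
distance. Then $G(e+e')$ and $G(e-e')$ are independent. Given the first,
$F(Ge)-F(Ge')$ is an odd $1$-Lipschitz function of the second. By
Gaussian concentration it is sub-Gaussian on the scale $\|e-e'\|$. The
tail form of Dudley's inequality~\cite[Sec.~8.1]{Ver18} on the unit
sphere of $\mathbb C^d$ gives Eq.~\eqref{eq:dudley}.

Taylor's formula gives, for $s\ge0$,
\begin{align}\label{eq:taylor}
 h(s^2)=h(\min\{s,1\}^2)+2(s-1)_+^2+\int_1^\infty2(s-r)_+^2\,\frac{dr}r .
\end{align}
The first term is a Lipschitz function of $s$. By
Eq.~\eqref{eq:dudley}, the supremum over $e$ of the deviation of its
empirical average from its mean has expectation at most $C\sqrt{d/N}$.
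For the other terms put
\begin{align*}
 F_r(z)=\Big(\sum_j(|z_j|-r)_+^2\Big)^{1/2},\qquad
 \mu_r=\E(|\zeta|-r)_+^2\le e^{-r^2},\qquad
 D_r=\Big(\sup_e\frac{F_r(Ge)^2}N-\mu_r\Big)_+ .
\end{align*}
Since $F_r$ is $1$-Lipschitz and $\E F_r(Ge)\le\sqrt{N\mu_r}$,
Eq.~\eqref{eq:dudley} yields
$\E D_r\le C(e^{-r^2/2}\sqrt{d/N}+d/N)$. For $r\ge4\sqrt d$ we use
instead $\E D_r\le\E(\|a_1\|-r)_+^2\le e^{-(r-\sqrt d)^2}$, whose
integral over this range is at most $e^{-9d}\le1/N$.

Insert these bounds in Eq.~\eqref{eq:taylor}, and recall that
$\E h(|\zeta|^2)=\kappa$. By Markov's inequality,
$\sup_e\frac1N\sum_jh(x_j)\le\kappa+C\varepsilon$ with probability at
least $2/3$. Equation~\eqref{eq:dudley} for the Euclidean norm gives
$\inf_e\bar x\ge1-C\sqrt{d/N}$ with probability at least $2/3$. When both
events occur, Eq.~\eqref{eq:random} gives
$W(\set P)\le\kappa+C\varepsilon$. Since
$\kappa\le Q_d+\frac1{2d}\le Q_d+\varepsilon$, part (ii) follows.

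Finally, for $N\le c_0d^3$ with $c_0$ small, one has
$2/d\le c\varepsilon/2$. The last assertion then follows from (i), (ii)
and Eq.~\eqref{eq:dual}.
\end{proof}

The theorem shows that every rank-one measurement with at most $c_0d^3$
outcomes has informational power above $1-\gamma$, whereas $Q_d$ is
below $1-\gamma$ in every dimension. It also limits entropic uncertainty
relations. Applied to a uniformly chosen basis out of any $L$
orthonormal bases, it gives a state whose average outcome entropy is at
most
\begin{align*}
 \ln d-(1-\gamma)-c\Big(\frac1{\sqrt L}+\frac{\ln d}L\Big)+\frac2d .
\end{align*}
We have not optimized the constants, and the value of $c$ given by this
proof is very small. For SICs a direct calculation gives a much larger
one.

\section{Bounds for SIC ensembles and SIC measurements}
\label{sec:sic}

\begin{dfn}[SIC ensemble and POVM]
A SIC is a family of $d^2$ unit vectors with
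$|\bk{\phi_j}{\phi_k}|^2=1/(d+1)$ for $j\ne k$. Its ensemble is
$\set E=\{\Pi_j/d^2\}$ and its POVM is $\set P=\{\Pi_j/d\}$.
\end{dfn}

A SIC is a $2$-design~\cite{RBSC04}. Its ensemble is therefore
balanced, and the distributions $p_\psi(j)=|\bk{\phi_j}\psi|^2/d$ of unit
vectors satisfy
\begin{align}\label{eq:design}
 \sum_jp_\psi(j)\,p_{\psi'}(j)=\frac{1+|\bk\psi{\psi'}|^2}{d(d+1)} .
\end{align}
Our statements apply in every dimension in which a SIC exists; see
Refs.~\cite{RW26,AFK26} for recent progress on existence. Our second
main result needs no covariance assumption.

\begin{thm}[Lower bounds for SIC ensembles and POVMs]\label{thm:sic}
Every SIC in dimension $d$ satisfies
\begin{align}
 W(\set P)\ge A(\set E)&\ge Q_d+\frac1d-\ln\Big(1+\frac1d\Big)>Q_d,
 \label{eq:sica}\\
 W(\set P)\ge A(\set E)&\ge1-\gamma+\frac2{27\sqrt d}-\frac Cd ,
 \label{eq:sicb}
\end{align}
where $C$ is an absolute constant. In particular,
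$A(\set E)\ge Q_d+c/\sqrt d$ in every dimension, with an absolute
constant $c>0$.
\end{thm}

\begin{proof}
For Eq.~\eqref{eq:sica}, choose $k$ uniformly and take $\psi$ Gaussian
with covariance $\frac d{d-1}(\openone-\Pi_k)$. This covariance averages
to $\openone$. The variance of $\bk{\phi_j}\psi$ is $0$ for $j=k$ and
$d^2/(d^2-1)$ otherwise. Also, $\|\psi\|^2/d$ is the mean of $d-1$
independent standard exponential variables. The first inequality of
Lemma~\ref{lmm:vector} gives
\begin{align*}
 A\ge Q_{d-1}+\ln\frac{d^2}{d^2-1}=Q_d+\frac1d-\ln\Big(1+\frac1d\Big).
\end{align*}

For Eq.~\eqref{eq:sicb}, let $\xi\in\mathbb C^d$ be standard Gaussian,
and put $\zeta_j=\bk{\phi_j}\xi$, $x_j=|\zeta_j|^2$ and
\begin{align*}
 Y=-b\sum_jL_2(x_j)\Pi_j,\qquad b=\frac{d+1}{d\sqrt{d+3}}\le\frac1{\sqrt d}.
\end{align*}
Then $\E Y=0$. By Eq.~\eqref{eq:mehler} and $\sum_j\Pi_j=d\openone$,
\begin{align*}
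 \E Y^2=b^2\sum_{j,k}|\bk{\phi_j}{\phi_k}|^4\,\Pi_j\Pi_k
 =b^2\,\frac{d^2(d+3)}{(d+1)^2}\,\openone=\openone .
\end{align*}
We may therefore apply Lemma~\ref{lmm:adapt} with
\begin{align*}
 y=\sqrt{\tfrac23}\,\xi,\qquad\Sigma=\frac{(\openone+Y)^2}6,\qquad
 X=\frac Y3+\frac{Y^2-\openone}6 .
\end{align*}
Here
$\E[\ln|\bk{\phi_l}{\psi_0}|^2\,|\,\xi]=-\gamma-\sum_{k\ge1}(2/3)^kL_k(x_l)/k$.
The term $Y/3$ correlates only with $k=2$. It contributes
\begin{align*}
 \frac13\cdot\frac29\cdot\frac{\E\Tr Y^2}{b\,d^2}=\frac2{27\,bd}
 \ge\frac2{27\sqrt d}.
\end{align*}
It remains to show that the term $(Y^2-\openone)/6$ contributes $O(1/d)$
and that $V=O(d)$.

We use two counting rules. First, a product of projectors $\Pi_j$ with
exactly $r\ge2$ distinct indices has trace of modulus at most
$d^{-r/2}$. Second, let $F_1,\dots,F_r$ be fixed polynomials in
$\zeta,\bar\zeta$, with $F_a$ orthogonal to all polynomials of degree
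less than $n_a$. For distinct indices $j_1,\dots,j_r$,
\begin{align*}
 \E\prod_aF_a(\zeta_{j_a})=O(d^{-e/2}),\qquad
 e=\max\Big\{\tfrac12\sum_an_a,\ \max_an_a\Big\}.
\end{align*}
Indeed, after expanding each $F_a$ in Wick-ordered monomials, every
pairing has at least $e$ edges. Each edge joins distinct indices and has
modulus $(d+1)^{-1/2}$. We may take $n_a=2k$ for $L_k$.

Since $Y^2$ has degree $8$, its contribution is a fixed linear
combination of the quantities
\begin{align*}
 \frac{b^2}{d^2}\sum_{i,j,l}\Tr[\Pi_i\Pi_j\Pi_l]\;
 \E\big[L_2(x_i)L_2(x_j)L_k(x_l)\big],\qquad1\le k\le4 .
\end{align*}
The terms with three, two and one distinct indices sum to
$O(d^{6-3/2-5/2})$, $O(d^{4-1-1})$ and $O(d^2)$, respectively. The
contribution is therefore $O(1/d)$.

We bound the ingredients of $V$ in turn.
\begin{itemize}
\item In $b^{-4}\E\Tr Y^4$, the terms with four, three, two and one
distinct indices sum to $O(d^{8-2-4})$, $O(d^{6-3/2-2})$, $O(d^{4-1})$
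and $O(d^2)$. Hence $\E\Tr Y^4=O(d)$ and $\E\Tr\Sigma^2=O(d)$.
\item The polynomial $\zeta L_2(|\zeta|^2)$ is orthogonal to all
polynomials of degree less than $3$. Hence
$\E\bra\xi Y^2\ket\xi=b^2O(d^2+d^{4-1/2-3/2})=O(d)$. As
$\Sigma\le(\openone+Y^2)/3$, this gives $\E\bra y\Sigma\ket y=O(d)$.
\item Put $s_1=\sum_jL_2(x_j)$ and $s_2=\sum_jL_2(x_j)^2$. Then
$\Tr Y=-bs_1$ and $\Tr Y^2=b^2(ds_2+s_1^2)/(d+1)$. The second counting
rule gives $\E s_1^4=O(d^4)$. Applied to $L_2^2-1$, for which $n_a=2$, it
gives $\Var s_2=O(d^3)$. Hence $\Var\Tr X=O(d)$, and clearly
$\Var\|y\|^2=O(d)$.
\end{itemize}
Thus $V=O(d)$, which proves Eq.~\eqref{eq:sicb}. The last assertion
follows from Eq.~\eqref{eq:sicb} for large $d$, and from
Eq.~\eqref{eq:sica} for the finitely many other dimensions.
\end{proof}

For $d=2$, Eq.~\eqref{eq:sica} equals the exact value $\ln\frac43$, and
the strategy reduces to the antitetrahedral
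measurement~\cite{DDS11,DBO14}. By Theorem~\ref{thm:finite}(ii) with
$N=d^2$, the order $d^{-1/2}$ in Eq.~\eqref{eq:sicb} is the best that
can follow from the number of outcomes alone.

\subsection{The case of dimensions $d\equiv1\pmod4$}
\label{sec:onemodfour}

Let $\omega=e^{2\pi i/d}$, and let $D_q$, $q\in\mathbb Z_d^2$, be the
Weyl--Heisenberg operators. They form an orthogonal operator basis and
satisfy $D_jD_qD_j^\dagger=\omega^{[j,q]}D_q$, where $[\cdot,\cdot]$ is
the symplectic form. A Weyl--Heisenberg SIC is a SIC of the form
$\phi_j=D_j\phi$, $j\in\mathbb Z_d^2$. The upper bound in
Eq.~\eqref{eq:old} can be attained only if some state is orthogonal to
$d(d-1)/2$ of the SIC vectors~\cite{AEF11,SS16}. An integrality argument
excludes this for an infinite class of dimensions.

\begin{thm}[Strictness of the upper bound]\label{thm:strict}
If $d\equiv1\pmod4$, every Weyl--Heisenberg SIC satisfies
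\begin{align*}
 A(\set E)\le W(\set P)<\ln\frac{2d}{d+1}.
\end{align*}
\end{thm}

\begin{proof}
Let $H$ denote the Shannon entropy. By Eq.~\eqref{eq:design} and
Jensen's inequality, $H(p_\psi)\ge\ln[d(d+1)/2]$, as observed in
Ref.~\cite{Ras13}. Equality requires $p_\psi$ to be uniform on a set
$S\subset\mathbb Z_d^2$ with $d(d+1)/2$ elements. We have
$W(\set P)\le\ln d^2-\min_\psi H(p_\psi)$, and the minimum is attained.
It is therefore enough to show that no such $\psi$ exists.

Suppose that it does. Fix $q\ne0$, and put $f=|\bra\psi D_q\ket\psi|^2$
and $n=|S\cap(S+q)|$. The distribution of $D_q\psi$ is uniform on $S+q$,
so Eq.~\eqref{eq:design} gives
\begin{align*}
 f=\frac{4n}{d(d+1)}-1 .
\end{align*}
On the other hand, expanding $\ket\phi\bra\phi$ in the basis $\{D_q\}$
gives
\begin{align*}
 \sum_j\omega^{-[j,q]}p_\psi(j)
 =\bra\phi D_q^\dagger\ket\phi\,\bra\psi D_q\ket\psi .
\end{align*}
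The squared modulus of the right-hand side is $f/(d+1)$. Eliminating $f$,
we obtain
\begin{align*}
 \Big|\sum_{j\in S}\omega^{-[j,q]}\Big|^2=dn-\frac{d^2(d+1)}4 .
\end{align*}
The left-hand side is an algebraic integer. For $d\equiv1\pmod4$, the
right-hand side is half an odd integer, which is a contradiction.
\end{proof}

\section{Conclusion and outlook}
\label{sec:conclusion}

We have found the order of the least excess of informational power and
accessible information over the Scrooge value, for $d\le N\le c_0d^3$.
The lower bound holds for arbitrary vectors and weights, and comes from
a measurement whose second Gaussian stage is adapted to the first. For
SICs, the lower bound of Ref.~\cite{DBO14} is now strictly improved in
every dimension, by an amount of order $d^{-1/2}$. Its upper bound is
not attained by Weyl--Heisenberg SICs with $d\equiv1\pmod4$, which
answers the tightness question of that work negatively for this class.

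Several questions remain. Beyond $N\approx d^3$, the term $2/d$ in
Eq.~\eqref{eq:main} dominates the gain, and we do not know the order of
the excess. For SICs, the best lower and upper bounds still tend to
different limits, $0.61$ bits and one bit. Finally,
Theorem~\ref{thm:strict} gives no estimate of the gap, and says nothing
about other residue classes or about SICs without Weyl--Heisenberg
covariance. It is open whether $2$, $3$ and $8$ are the only dimensions
in which a SIC attains the upper bound.

\end{document}
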